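\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,hyperref}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rank}
\def\R{\mathcal{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{keylem}{Key Lemma}
\newtheorem*{madlem}{Mad Lemma}

\title{List-Recoloring of Sparse Graphs: The Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph, let $L$ be a $k$-assignment for $G$, and let $\alpha$ and
$\beta$ be $L$-colorings. We want to change $\alpha$ into $\beta$ one vertex at
a time, keeping a proper $L$-coloring throughout. We prove that if
$\mad(G)\le k-1-\eps$, then this can be done with each vertex recolored at most
$C(k,\eps)$ times. The threshold $k-1$ is best possible. We also prove that
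whenever $\mad(G)<k-1$, at most $\bigl(1+\frac{k-2}{k-1-\mad(G)}\bigr)|V(G)|$
steps are needed in total. These results confirm a conjecture of Cambie, Cames
van Batenburg, and Cranston, and they remove all logarithmic factors from a
theorem of Feghali. For planar graphs they give a linear bound with lists of size
8 (size 6 if $G$ is triangle-free), and the quadratic bound predicted by
Cereceda's conjecture with lists of size 7.
\end{abstract}

\section{Introduction}

Suppose that each vertex $v$ of an $n$-vertex graph $G$ has a list $L(v)$ of $k$
colors. An \emph{$L$-recoloring sequence} is a sequence of proper $L$-colorings
in which consecutive terms differ on one vertex. These sequences are the walks in
the \emph{$L$-recoloring graph} $\R_L(G)$, whose vertices are the $L$-colorings
of $G$. Two colorings may disagree on every vertex, so the best general bound
that we can hope for is $\diam(\R_L(G))=O(n)$. A stronger form of this bound asks
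for a sequence that recolors every single vertex only a bounded number of times.
How sparse must $G$ be for such sequences to exist?

We measure sparseness by the maximum average degree, $\mad(G)$. One obstruction
is easy to see. If $G=K_k$ and all lists are equal, then no vertex can ever be
recolored, and here $\mad(G)=k-1$. We show that every bound on $\mad(G)$ below
$k-1$ suffices. Our results are the following three theorems.

\begin{thm}\label{thm1}
For each positive integer $k$ and each $\eps>0$ there is a constant
$C=C(k,\eps)$ with the following property. If $\mad(G)\le k-1-\eps$, if $L$ is a
$k$-assignment for $G$, and if $\alpha$ and $\beta$ are $L$-colorings, then some
$L$-recoloring sequence from $\alpha$ to $\beta$ recolors each vertex at most $C$
times.
\end{thm}

\begin{thm}\label{thm2}
If $G$ is an $n$-vertex graph with $\mad(G)<k-1$ and $L$ is a $k$-assignment for
$G$, then
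\[
\diam(\R_L(G))\le\left(1+\frac{k-2}{k-1-\mad(G)}\right)n\le n+(k-2)n^2.
\]
\end{thm}

\begin{thm}\label{thm3}
Let $G$ be a planar graph with $n\ge3$ vertices and girth at least $g$, and let
$L$ be a $k$-assignment for $G$.
\begin{enumerate}
\item[(a)] If $(g,k)$ is $(3,8)$, $(4,6)$, $(5,5)$, or $(7,4)$, then every two
$L$-colorings are joined by a sequence that recolors each vertex at most an
absolute constant number of times. Further, $\diam(\R_L(G))$ is at most $7n$,
$5n$, $11n/2$, or $11n$, respectively.
\item[(b)] If $(g,k)$ is $(3,7)$, $(4,5)$, or $(6,4)$, then $\diam(\R_L(G))$ is
at most $n+5n^2/12$, $n+3n^2/8$, or $n+2n^2$, respectively.
\end{enumerate}
\end{thm}

Our starting point is a paper of Cranston~\cite{sparse}. He proved the conclusion
of Theorem~\ref{thm1} for triangle-free planar graphs when $k=7$, for
$\mad(G)<17/5$ when $k=6$, and for $\mad(G)<22/9$ when $k=4$. Very recently,
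Cranston, Wang, and Yu~\cite{CWY} proved it for $\mad(G)<3-\eps$ when $k=5$, and
for $\mad(G)<3.75-\eps$ when $k=6$. So for $k=4,5,6$, Theorem~\ref{thm1} raises
the known thresholds $22/9$, $3$, $3.75$ to their optimal values $3$, $4$, $5$.
Our constant $C$ is far larger than the constants 30, 12, and 14
in~\cite{sparse}. But for those three classes, Theorem~\ref{thm2} gives sequences
in which the average vertex is recolored at most $3.5$, $3.5$, and $4.6$ times.

For general $k$, Bousquet and Perarnau~\cite{BP} showed that the diameter is
polynomial in $n$ when $\mad(G)\le k-1-\eps$, and is linear when $G$ is
$d$-degenerate and $k\ge 2d+2$. For ordinary colorings (all lists equal),
Feghali~\cite{feghali} improved the first bound to $O(n(\log n)^{k-2})$. Zheng
and Lu~\cite{ZL} lowered the power of the logarithm when more colors are
available. Theorem~\ref{thm2} removes the logarithms, and it allows arbitrary
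lists. Cambie, Cames van Batenburg, and Cranston~\cite{CCC} conjectured that
$\diam(\R_L(G))=O_d(n)$ whenever $\mad(G)=d$ and $k\ge\lceil d+2\rceil$;
see~\cite[Conjecture~A]{CWY}. Theorem~\ref{thm2} confirms this, with the bound
$(d+1)n$ for all $d\ge1$.

For planar graphs, Dvo\v{r}\'{a}k and Feghali~\cite{DF1,DF2} proved linear bounds
with 10 colors, and with 7 colors in the triangle-free case. The table below
compares Theorem~\ref{thm3}(a) with the smallest list sizes previously known to
give a linear diameter~\cite{BBFHMP,sparse,tenlist}.
\begin{center}
\begin{tabular}{l|cccccc}
girth at least & 3 & 4 & 5 & 6 & 7 & 11\\ \hline
previous list size & 10 & 7 & 6 & 5 & 5 & 4\\
Theorem~\ref{thm3}(a) & 8 & 6 & 5 & 5 & 4 & 4
\end{tabular}
\end{center}
Cereceda~\cite{cereceda} conjectured that the diameter is $O(n^2)$ for ordinary
colorings of $d$-degenerate graphs when $k\ge d+2$. For planar graphs with 7
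colors, Eiben and Feghali~\cite{EF} gave a subexponential bound, and Bousquet and
Heinrich~\cite{BH} gave the bound $O(n^6)$. Theorem~\ref{thm3}(b) settles this
case of the conjecture, and also the case of triangle-free planar graphs with 5
colors. The latter was known for planar graphs that are bipartite~\cite{BH} or,
more generally, have no 3-cycles and no 5-cycles~\cite{CM}. The full conjecture
remains open. We also do not know whether the dependence on $\eps$ in
Theorem~\ref{thm1} is needed when $k\ge4$; see Section~\ref{planar-sec}.

Our proofs use no discharging. Like the earlier proofs, they add vertices one at
a time by the Key Lemma below. What is new is the order in which we add them. For
Theorem~\ref{thm2}, the order comes from solving a system of equations. This
bounds the total work, but may assign much of it to a few vertices. For
Theorem~\ref{thm1}, we spread the work evenly by letting the order change locally
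as the recoloring proceeds. Related ideas, in which one vertex gives way to a
neighbor during only part of the sequence, appear for particular configurations
in~\cite{sparse,tenlist,CWY}.

\section{Preliminaries}\label{prelims-sec}

All graphs are finite and simple. A \emph{$k$-assignment} $L$ has $|L(v)|=k$ for
each vertex $v$, and an \emph{$L$-coloring} is a proper coloring that gives each
$v$ a color from $L(v)$. We write $\mad(G)$ for the largest value of
$2|E(H)|/|V(H)|$ over all nonempty subgraphs $H$ of $G$.

The next lemma is due to Bartier et al.~\cite{BBFHMP}, and its list version to
Cranston~\cite{sparse}; it is implicit in~\cite{BP}. We include the proof because
we need the final sentence of the statement.

\begin{keylem}
Let $\alpha$ and $\beta$ be $L$-colorings of $G$, and let $v$ be a vertex with
$s:=|L(v)|-d(v)-1\ge1$. Let $\sigma'$ be an $L$-recoloring sequence for $G-v$
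between the restrictions of $\alpha$ and $\beta$, and suppose that $t$ of its
steps recolor neighbors of $v$. By inserting at most $\lceil t/s\rceil+1$ steps
that recolor $v$, we can turn $\sigma'$ into an $L$-recoloring sequence from
$\alpha$ to $\beta$. Apart from one possible step at the very end, every two
inserted steps are separated by at least $s$ steps that recolor neighbors of $v$.
\end{keylem}

\begin{proof}
Group the $t$ steps into consecutive blocks of size $s$, where the last block may
be smaller. Just before each block, give $v$ a color that is not currently on a
neighbor and is not assigned by any step of the block. This excludes at most
$d(v)+s=|L(v)|-1$ colors. After $\sigma'$ ends, give $v$ the color $\beta(v)$.
Omit any step that does not change the color of $v$.
\end{proof}

We use the lists only through arguments of this kind, in which each color on a
neighbor of $v$ excludes at most one color for $v$. So all of our results also
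hold for correspondence coloring.

We will also need a standard consequence of Euler's formula.

\begin{madlem}
Every planar graph $G$ of girth at least $g$ satisfies $\mad(G)<2g/(g-2)$.
\end{madlem}

Throughout, we write $V:=V(G)$, $n:=|V|$, and $K:=k-1$. Given an order of $V$,
let $N^+(v)$ be the set of neighbors that come after $v$, and let $N^-(v)$ be the
set of those that come before $v$. The \emph{slack} of $v$ is
\[
s(v):=K-|N^+(v)|.
\]
We always add later vertices first, so $s(v)$ is the number $s$ in the Key Lemma
at the moment when we add $v$.

\section{Graphs with Mad $<k-1$: The Total Number of Steps}\label{total-sec}

In this section we prove Theorem~\ref{thm2}. The following lemma supplies the
order, and it is our main use of sparseness. Inequality~\eqref{layers} in its
proof is familiar from Charikar's linear program for densest
subgraphs~\cite{charikar}.

\begin{lem}\label{weight-lem}
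Fix a real number $a>\mad(G)$ and a function $w:V\to(0,\infty)$. There is a
unique function $y:V\to(0,\infty)$ such that
\begin{equation}\label{weights}
a\,y(v)=w(v)+\sum_{u\in N(v)}\min\{y(u),y(v)\}\qquad\text{for all }v\in V.
\end{equation}
It depends continuously on $w$, and $\sum_v y(v)\le\sum_v w(v)/(a-\mad(G))$.
\end{lem}

\begin{proof}
For any $x:V\to[0,\infty)$, let $G_t$ be the subgraph induced by
$\{v:x(v)>t\}$. Then
\begin{equation}\label{layers}
\sum_v\sum_{u\in N(v)}\min\{x(u),x(v)\}=\int_0^\infty 2|E(G_t)|\,dt
\le\mad(G)\int_0^\infty|V(G_t)|\,dt=\mad(G)\sum_v x(v).
\end{equation}
Let $y_0:=0$, and let
$y_{i+1}(v):=\frac1a\bigl(w(v)+\sum_{u\in N(v)}\min\{y_i(u),y_i(v)\}\bigr)$.
By induction, $y_{i+1}\ge y_i$ pointwise. Let $Y:=\sum_v w(v)/(a-\mad(G))$. If
$\sum_v y_i(v)\le Y$, then \eqref{layers} gives
$\sum_v y_{i+1}(v)\le\frac1a(\sum_v w(v)+\mad(G)Y)=Y$. So the $y_i$ converge to a
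solution $y$ of~\eqref{weights} with sum at most $Y$. It is positive because $w$
is.

Now let $y$ and $y'$ be positive solutions for $w$ and $w'$, and suppose
$w\le\gamma w'$ for some $\gamma>0$. Let $\lambda$ be the maximum of $y/y'$,
attained at $v$. If $\lambda>\gamma$, then
\[
a\,y(v)\le\gamma w'(v)+\lambda\sum_{u\in N(v)}\min\{y'(u),y'(v)\}
<\lambda a\,y'(v)=a\,y(v),
\]
which is absurd. Thus $y\le\gamma y'$. Applying this in both directions proves
uniqueness and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Apply Lemma~\ref{weight-lem} with $a=K$ and $w\equiv1$. Order $V$ so that $y$ is
nondecreasing. The minimum in~\eqref{weights} equals $y(v)$ when $u\in N^+(v)$,
and equals $y(u)$ when $u\in N^-(v)$. So \eqref{weights} becomes
\begin{equation}\label{dual}
s(v)y(v)=1+\sum_{u\in N^-(v)}y(u).
\end{equation}
In particular, the integer $s(v)$ is positive for every $v$.

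Fix $L$-colorings $\alpha$ and $\beta$. Build a sequence from $\alpha$ to $\beta$
by adding the vertices from last to first, each by the Key Lemma. Let $\mu(v)$ be
the number of times that $v$ is recolored. Since $s\lceil t/s\rceil\le t+s-1$, we
have
\[
s(v)\mu(v)-\sum_{u\in N^+(v)}\mu(u)\le 2s(v)-1.
\]
Using~\eqref{dual} and changing the order of summation, we get
\begin{align*}
\sum_v\mu(v)&=\sum_v\mu(v)\Bigl(s(v)y(v)-\sum_{u\in N^-(v)}y(u)\Bigr)\\
&=\sum_v y(v)\Bigl(s(v)\mu(v)-\sum_{u\in N^+(v)}\mu(u)\Bigr)
\le\sum_v(2s(v)-1)\,y(v).
\end{align*}
Summing~\eqref{dual} over $V$ gives $\sum_v s(v)y(v)=n+\sum_v(K-s(v))y(v)$, that
is, $2\sum_v s(v)y(v)=n+K\sum_v y(v)$. Hence
\[
\sum_v\mu(v)\le n+(K-1)\sum_v y(v)\le n+\frac{(k-2)n}{k-1-\mad(G)}.
\]
Finally, $k-1-\mad(G)$ is a positive fraction with denominator at most $n$, so it
is at least $1/n$.
\end{proof}

\section{Graphs with Mad $\le k-1-\eps$: The Steps at Each Vertex}\label{each-sec}

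Here we prove Theorem~\ref{thm1}. In Section~\ref{random-sec} we find a random
order, decided by one coin flip per vertex, under which the expected work at
every vertex is bounded. In Section~\ref{construct-sec} we build a recoloring
sequence in which each coin is turned over from time to time, so that the order
imitates the random one. In Section~\ref{count-sec} we count the steps.

If $k\le2$, then $G$ has no edges and the theorem is trivial. So assume that
$k\ge3$ and, by decreasing $\eps$, that $\eps\le1$. Fix $G$, $L$, $\alpha$, and
$\beta$ as in the theorem. Let
\[
a:=K-\eps/2\qquad\text{and}\qquad b:=(K/a)^{1/3}.
\]
Note that $a-\mad(G)\ge\eps/2$ and $1<b^3\le2$. Since $\mad(G)<K$, the graph $G$
is $(K-1)$-degenerate. So we can fix a proper coloring $c:V\to\{1,\ldots,K\}$,
which we use only to break ties.

\subsection{A Random Order}\label{random-sec}

A function $h:V\to\mathbb{R}$ is \emph{tame} if, for every vertex $v$ and every
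$t\ge0$, fewer than $ab^t$ neighbors $u$ of $v$ satisfy $h(u)\ge h(v)-t$. Given a
tame $h$, let
\[
N^*(v):=\{u\in N(v):h(u)>h(v)-2\}.
\]
Since $ab^2<K$, we have $|N^*(v)|\le K-1$.

Each vertex has two possible \emph{states}, \emph{low} and \emph{high}. The
\emph{level} $\ell(v)$ is $\lfloor h(v)\rfloor$ if $v$ is low, and is
$\lfloor h(v)\rfloor+1$ if $v$ is high. The \emph{rank} of $v$ is
$\rk(v):=K\ell(v)+c(v)$. Adjacent vertices have distinct ranks, so a choice of
states determines $N^+(v)$, $N^-(v)$, and $s(v)$, by ordering $V$ by increasing
rank. Note that $h(v)-1<\ell(v)\le h(v)+1$. Also, if $\rk(u)\ge\rk(v)+jK$ for an
integer $j\ge0$, then $\ell(u)\ge\ell(v)+j$. Thus, whatever the states,
\begin{equation}\label{rank}
\rk(u)\ge\rk(v)+jK\quad\Longrightarrow\quad h(u)>h(v)+j-2.
\end{equation}
Taking $j=0$ shows that $N^+(v)\subseteq N^*(v)$, so always $s(v)\ge1$.

A path $P=v_0\cdots v_j$, where $j\ge 0$, is \emph{ascending} if its ranks
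increase. Let $f(P):=\prod_{i=0}^j1/s(v_i)$ if $P$ is ascending, and let
$f(P):=0$ otherwise. Whenever we write a probability or an expectation, the
states are chosen independently, and $v$ is high with probability
$p(v):=h(v)-\lfloor h(v)\rfloor$.

\begin{lem}\label{random-lem}
There is a tame function $h$ such that, for every vertex $v$ and every integer
$m\ge0$,
\[
\sum_P\E f(P)\le\frac{4}{\eps b^m},
\]
where the sum is over all paths $P$ that start at $v$ and have $m$ edges.
\end{lem}

\begin{proof}
Let $\Delta$ be the simplex of probability vectors on $V$. For $q\in\Delta$, let
$w(v):=q(v)+1/n$, let $y$ be given by Lemma~\ref{weight-lem}, and let
$h:=\log_b y$. Since $\sum_v w(v)=2$, we have $\sum_v y(v)\le4/\eps$. Each
neighbor $u$ with $h(u)\ge h(v)-t$ contributes at least $b^{-t}y(v)$ to the sum
in~\eqref{weights}, and $w(v)>0$. So $h$ is tame. We will show that some
$q\in\Delta$ gives the desired $h$.

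For each choice of states, define $\rho:V\to(0,\infty)$, in order of decreasing
rank, by
\[
s(v)\rho(v)=1+b\sum_{u\in N^+(v)}\rho(u).
\]
Expanding this recurrence gives $\rho(v)=\sum_P b^{|E(P)|}f(P)$, summed over all
paths $P$ that start at $v$. So it suffices to find $q$ such that
$\E\rho(v)\le4/\eps$ for all $v$.

If $u\in N^+(v)$, then $y(v)\le b^2\min\{y(u),y(v)\}$ by~\eqref{rank}. Similarly,
if $u\in N^-(v)$, then $y(u)\le b^2\min\{y(u),y(v)\}$. By~\eqref{weights}, and
since $ab^3=K$, we get
\[
s(v)y(v)-b\sum_{u\in N^-(v)}y(u)\ge Ky(v)-b^3\sum_{u\in N(v)}\min\{y(u),y(v)\}
=b^3w(v)\ge q(v).
\]
Multiply by $\rho(v)$, sum over $v$, and change the order of summation. For every
choice of states, this gives
\begin{equation}\label{average}
\sum_v q(v)\rho(v)\le\sum_v y(v)\Bigl(s(v)\rho(v)-b\sum_{u\in N^+(v)}\rho(u)\Bigr)
=\sum_v y(v)\le\frac4\eps.
\end{equation}

Let $F(q)$ be the vector $(\E\rho(v))_{v\in V}$. The function $\rho$ depends only
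on the levels. The levels are independent, and
$\Pr(\ell(u)=j)=\max\{0,1-|h(u)-j|\}$ for each integer $j$. Since $h$ depends
continuously on $q$, so does $F$. Now map each $q\in\Delta$ to the point of
$\Delta$ nearest to $q+F(q)$. By Brouwer's theorem, this map has a fixed point
$q$. Being the nearest point means that $\langle F(q),q'-q\rangle\le0$ for all
$q'\in\Delta$. Taking $q'$ concentrated on $v$, and using~\eqref{average}, we get
$\E\rho(v)\le\langle F(q),q\rangle\le4/\eps$.
\end{proof}

\subsection{Building the Sequence}\label{construct-sec}

Fix $h$ as in Lemma~\ref{random-lem}. Let $m$ be the least positive integer such
that $4K^{6K}/(\eps b^m)\le1/2$, and let
\[
D:=m+6K,\qquad M:=(4K)^{D+2},\qquad Q:=M2^M,\qquad r:=6Q^4.
\]
These constants depend only on $k$ and $\eps$. We will prove Theorem~\ref{thm1}
with $C=r^2$.

For each vertex $z$, let $B(z)$ be the set of vertices reachable from $z$ by a
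walk with at most $D+1$ edges, in which no step decreases $h$ by 9 or more. Since
$h$ is tame and $ab^9=Kb^6\le4K$, each step has fewer than $4K$ options. So
$|B(z)|\le M$.

The recoloring takes place during the time interval $[0,1]$. A \emph{schedule}
for $v$ consists of finitely many times in $(0,1)$, called \emph{switches}, which
divide $[0,1]$ into closed intervals, called \emph{shifts}. On its successive
shifts, $v$ is alternately low and high (starting with either state). So each
shift has a level and a rank. To \emph{color} a shift of $v$ is to specify a step
function from that shift to $L(v)$. Its jumps are called \emph{moves} of $v$, and
they lie in the interior of the shift. Consecutive shifts of $v$ must agree in
color at their common endpoint.

We place each new switch or move at a time not yet used by any switch or move of
any vertex. We also maintain the following property.
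\begin{itemize}
\item[($*$)] At each time that is not a move, the colors assigned so far form a
proper partial $L$-coloring. It agrees with $\alpha$ at time 0 and with $\beta$
at time 1.
\end{itemize}
Once all shifts are colored, listing the moves in order of time gives an
$L$-recoloring sequence from $\alpha$ to $\beta$.

We work in stages, one for each possible level $j$, from the largest to the
smallest. In stage $j$, we first choose schedules, one at a time, for the
vertices $z$ with $\lfloor h(z)\rfloor+1=j$. Now all shifts of level $j$ are
known, and we color them in order of nonincreasing rank. The two operations are
as follows.

\medskip\noindent\textbf{Scheduling a vertex $z$.}
Let $S$ be the set of vertices in $B(z)$ that already have schedules. Consider a
vertex $u\in B(z)$ that has at most $r^2$ moves so far, and an assignment of
states to $S$. The moves of $u$ that occur while $S$ has these states form a
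\emph{class}. There are at most $Q$ classes, and together they contain at most
$Mr^2$ moves. We choose a schedule for $z$, with fewer than $Mr$ switches, such
that every class $T$ satisfies
\begin{equation}\label{split}
\Bigl|\,|\{t\in T: z\text{ is high at time }t\}|-p(z)|T|\,\Bigr|\le Qr.
\end{equation}
Such a schedule exists by a standard rounding argument, as in~\cite{BF}. Cut
$[0,1]$, at unused times, into at most $Mr$ intervals, each containing at most
$r$ moves from the classes. Take a variable $x_J\in[0,1]$ for each interval $J$,
and require $\sum_J x_J|T\cap J|=p(z)|T|$ for each class $T$. This defines a
polytope, which is nonempty since we can set every $x_J$ equal to $p(z)$. There
are at most $Q$ equations, so an extreme point has at most $Q$ coordinates
outside $\{0,1\}$. Take an extreme point, and let $z$ be high on $J$ exactly when
$x_J=1$. This gives~\eqref{split}.

\medskip\noindent\textbf{Coloring a shift $I$ of a vertex $v$.}
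Every previously colored shift of a neighbor of $v$ has larger rank than $I$. So
by~\eqref{rank}, that neighbor lies in $N^*(v)$. Hence at each time at most $k-2$
neighbors of $v$ are colored. Cut $I$ into \emph{pieces} at all existing switches
of vertices in $N^*(v)$. Consider an endpoint $\tau$ of a piece, and note that
$\tau$ is not a move. If $v$ already has a color at $\tau$, then we keep it.
Otherwise we use $\alpha(v)$ if $\tau=0$, we use $\beta(v)$ if $\tau=1$, and in
all other cases we use any color of $L(v)$ that no neighbor has at time $\tau$.

Now consider a piece $[\tau,\tau']$. The set $X$ of neighbors of $v$ that are
colored at time $t$ is the same for all $t\in(\tau,\tau')$. Since shifts are
closed, the vertices of $X$ are also colored at $\tau$ and $\tau'$. So by ($*$)
we have two $L$-colorings of $G[X\cup\{v\}]$, at times $\tau$ and $\tau'$, and
the moves of $X$ form a recoloring sequence between their restrictions to $X$.
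Since $|X|\le k-2$, the Key Lemma applies. We place the inserted steps at unused
times in the appropriate gaps of $(\tau,\tau')$. This colors the piece and
maintains ($*$).

\subsection{Counting the Moves}\label{count-sec}

Suppose now that the construction is complete. Let $\mu(v)$ be the number of
moves of $v$, and let $\mu_J(v)$ be the number of these in an interval $J$. At
each time $t$ that is not a switch, every vertex has a state. We write $f_t(P)$
for the value of $f(P)$ under these states.

\begin{lem}\label{local-lem}
Let $J\subseteq(0,1)$ be an open interval that contains no switch of any vertex
in $\{v\}\cup N^*(v)$. Then $N^+(v)$ and $s(v)$ are constant on $J$, and
\[
\mu_J(v)\le2+\frac1{s(v)}\sum_{u\in N^+(v)}\mu_J(u).
\]
\end{lem}

\begin{proof}
The interval $J$ lies in one piece of one shift $I$ of $v$. We color shifts in
order of nonincreasing rank. So a neighbor $u$ was colored on $J$ before $I$ was
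colored exactly when $u$ has larger rank than $v$ on $J$. Thus the set $X$ for
this piece is $N^+(v)$, and we applied the Key Lemma with $s=s(v)$. Suppose that
$v$ has $i$ moves in $J$, not counting the possible final step from the Key
Lemma. By the last sentence of that lemma, the vertices of $X$ have at least
$(i-1)s(v)$ moves in $J$. Since $\mu_J(v)\le i+1$, the bound follows.
\end{proof}

A path is \emph{relevant} if it has $D$ edges and is ascending for at least one
choice of states. For a relevant path $P=v_0\cdots v_D$, let
$P':=v_0\cdots v_m$. The next lemma says that the states near $P'$ look random
when we sample them at the moves of $v_D$.

\begin{lem}\label{balance-lem}
If $P=v_0\cdots v_D$ is relevant, then $h(v_D)>h(v_0)$. If also
$\mu(v_D)\le r^2$, then
\[
\sum_{t}f_t(P')\le r^2\,\E f(P')+Q^3r,
\]
where the sum is over all moves $t$ of $v_D$.
\end{lem}

\begin{proof}
Let $u:=v_D$. Say that $z$ is \emph{near} $v_i$ if $z=v_i$, or if $z\in N(v_i)$
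and $|h(z)-h(v_i)|<2$. Let $Z$ be the set of vertices near at least one of
$v_0,\ldots,v_m$. By~\eqref{rank}, if the values of $h$ on two neighbors differ
by at least 2, then their order does not depend on the states. So $f(P')$ depends
only on the states of $Z$.

Ranks are integers, and for some choice of states they increase along $P$. So
\eqref{rank} gives
\begin{equation}\label{along}
h(v_j)>h(v_i)-2\ \text{ whenever }i\le j,\qquad\text{and}\qquad
h(u)>h(v_i)+4\ \text{ whenever }i\le m.
\end{equation}
In particular, $h(u)>h(v_0)$. Further, each $z\in Z$ has $h(u)>h(z)+2$, and hence
$\lfloor h(u)\rfloor>\lfloor h(z)\rfloor+1$. So every shift of $u$ is colored
before any vertex of $Z$ is scheduled.

Fix $z\in Z$, near $v_i$ with $i\le m$. We claim that $B(z)$ contains $u$, and
also contains each $z'\in Z$ that is scheduled before $z$. To reach $u$, we walk
from $z$ to $v_i$ and then along $P$. To reach $z'$, which is near some $v_{i'}$
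with $i'\le m$, we walk from $z$ to $v_i$, along $P$ to $v_{i'}$, and then to
$z'$. Each walk has at most $D+1$ edges. Every step decreases $h$ by less than 2,
except possibly for backward steps along $P$, which occur only when $i'<i$. Since
$z'$ is scheduled before $z$, we have $h(z')>h(z)-1$, and so
$h(v_{i'})>h(v_i)-5$. By~\eqref{along}, if $i'\le j\le i$, then
$h(v_i)-7<h(v_j)<h(v_i)+2$. So each backward step decreases $h$ by less than 9.
This proves the claim.

List $Z$ as $z_1,\ldots,z_e$ in the order of scheduling. By the claim,
$Z\subseteq B(z_e)$, so $e\le M$. For a sequence of states
$\pi=(\pi_1,\ldots,\pi_i)$, let $\nu(\pi)$ be the number of moves of $u$ at which
$z_1,\ldots,z_i$ have these states. Assume that $\mu(u)\le r^2$. By the previous
two paragraphs, the moves counted by $\nu(\pi_1,\ldots,\pi_{i-1})$ form a union
of at most $2^M$ of the classes used to schedule $z_i$. So \eqref{split} gives
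\[
\nu(\pi_1,\ldots,\pi_i)\le
\Pr(z_i\text{ has state }\pi_i)\,\nu(\pi_1,\ldots,\pi_{i-1})+2^MQr.
\]
By induction on $i$, each assignment $\pi$ of states to all of $Z$ satisfies
\[
\nu(\pi)\le r^2\Pr(\pi)+M2^MQr=r^2\Pr(\pi)+Q^2r.
\]
Multiply this by the value of $f(P')$ under $\pi$, which lies in $[0,1]$. Summing
over the at most $2^M\le Q$ assignments $\pi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We show that $\mu(v)\le r^2$ for every vertex $v$. By induction, we may assume
this for all vertices $u$ with $h(u)>h(v)$.

The switches of the vertices in $B(v)$ cut $(0,1)$ into at most $M^2r$ open
intervals. Let $J$ be one of them. If $u$ ends an ascending path from $v$ with
fewer than $D$ edges, then $\{u\}\cup N^*(u)\subseteq B(v)$. So
Lemma~\ref{local-lem} applies to $u$ and $J$. There are at most $K^D$ such paths,
since $|N^*(u)|\le K-1$ for every $u$. Apply Lemma~\ref{local-lem} to $v$, then
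to the vertices of $N^+(v)$, and so on, to depth $D$. Since every slack is at
least 1, we get
\[
\mu_J(v)\le2K^D+\sum_P\mu_J(v_D)\prod_{i=0}^{D-1}\frac1{s(v_i)},
\]
where the sum is over the paths $P=v_0\cdots v_D$ with $v_0=v$ that are ascending
on $J$. Each such $P$ is relevant, and its product is at most $f_t(P')$ for every
move $t\in J$. No move is a switch, so summing over $J$ gives
\[
\mu(v)\le2K^DM^2r+\sum_P\ \sum_{\text{moves $t$ of }v_D}f_t(P'),
\]
where $P$ now ranges over all relevant paths that start at $v$.

By the first part of Lemma~\ref{balance-lem} and the induction hypothesis, each
of these paths has $\mu(v_D)\le r^2$. So the second part of that lemma applies.
There are at most $K^D$ relevant paths from $v$, and at most $K^{6K}$ of them
have any given initial segment $P'$. Using Lemma~\ref{random-lem}, the choice of
$m$, and the inequalities $K^D\le M\le Q$, we conclude that
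\[
\mu(v)\le2K^DM^2r+K^DQ^3r+r^2K^{6K}\frac4{\eps b^m}
\le3Q^4r+\frac{r^2}2=r^2.\qedhere
\]
\end{proof}

\section{Planar Graphs: Lists of Size 4 to 8}\label{planar-sec}

It remains to read off the consequences for planar graphs.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) When $g$ is 3, 4, 5, or 7, the Mad Lemma shows that $\mad(G)$ is less than
$6$, $4$, $10/3$, or $14/5$. So $k-1-\mad(G)$ exceeds $1$, $1$, $2/3$, or $1/5$,
respectively. Now apply Theorems~\ref{thm1} and~\ref{thm2}.

(b) A planar graph with $j\ge3$ vertices has at most $3j-6$ edges, and has at
most $2j-4$ edges if it is triangle-free. A graph with at most 2 vertices has
average degree at most 1. So $\mad(G)\le6-12/n$ when $g=3$, and
$\mad(G)\le4-8/n$ when $g=4$. When $g=6$, the Mad Lemma gives $\mad(G)<3$. In
each case the bound follows from Theorem~\ref{thm2}.
\end{proof}

Each list size in Theorem~\ref{thm3}(a) is within 1 of the best possible, and the
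last is optimal. To see this, give each antipodal pair of vertices its own color
in the icosahedron, and likewise in the cube. We get a 6-coloring of a planar
graph and a 4-coloring of a triangle-free planar graph in which no vertex can be
recolored. Also, for paths with 3 colors the diameter is
quadratic~\cite{BJLPP}, so lists of size 3 do not suffice for any girth.

Paths also show that, when $k=3$, we cannot weaken the hypothesis of
Theorem~\ref{thm1} to $\mad(G)<k-1$. For $k\ge4$, we leave open whether
$\mad(G)<k-1$ already forces a linear diameter. A positive answer would make the
three bounds in Theorem~\ref{thm3}(b) linear. For $k=5$, it would also prove the
open case $d=2$ of the conjecture of Bartier et al.~\cite{BBFHMP} that $d+3$
colors give a linear diameter for $d$-degenerate graphs.

\end{document}
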